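# Shortest Non-Trivial Cycles on Orientable Surfaces of Bounded Genus by Halving and Contracting

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Kutz's theorem that a shortest non-contractible and a shortest non-separating cycle on an orientable combinatorial surface of bounded genus and size $n$ can be found in $O(n\log n)$ time. The algorithm is deterministic. It consists of one divide-and-conquer routine for distances, analyzed with Euler's formula and run on double covers. It needs no universal cover, no minimum cuts and no dynamic trees. Its only non-elementary subroutine is single-source shortest paths.

## 1 Introduction

Many algorithms for graphs on surfaces begin by cutting along a cycle that simplifies the topology. Since a short cut does little damage, one is led to the following question.

**(P)** *How quickly can we find a shortest non-contractible, or a shortest non-separating, cycle on a surface?*

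Erickson and Har-Peled [7] solved both versions in $O(n^2\log n)$ time, and Cabello and Mohar [2] gave subquadratic algorithms for bounded genus. Kutz [17] reached $O(n\log n)$ on orientable surfaces of bounded genus.

The known proofs of Kutz's theorem follow two routes. The first enumerates homotopy classes, builds a cylinder for each of them, and calls a planar minimum-cut algorithm [17, 14, 10]. The second maintains a shortest-paths tree in a collection of dynamic trees while its root moves continuously around a face [1, 5, 6].

The present paper avoids both kinds of machinery. We compute distances from all vertices of a face by repeatedly halving the set of sources and contracting edges that all remaining sources use, as Das, Kipouridis, Probst Gutenberg and Wulff-Nilsen [3] do in the plane. Our main observation is that this works on a surface once we check that certain cycles separate. By Euler's formula, each vertex escapes contraction in at most $4g+6$ subproblems per level, where $g$ is the genus. Distances in double covers then give a shortest non-separating cycle. The non-contractible case needs no algorithm of its own, because a separating non-contractible cycle becomes non-separating in some double cover.

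## 2 Topological Background and Conventions

We use only textbook topology, for which we refer to [18]. A *combinatorial surface* is a connected surface $\mathcal M$ with an embedded undirected graph $G$ whose faces are open disks and whose edges have non-negative lengths. It is given by the cyclic order of the edges around each vertex. Its *size* $n$ is the total number of vertices, edges and faces. As in [17], surfaces are orientable and have no boundary. Constants in $O(\cdot)$ may depend on the genus $g$. We assume $g\ge1$, since the sphere has no non-trivial cycles.

Lengths will only be added and compared. We may therefore use symbolic infinitesimals, that is, treat lengths as short tuples in lexicographic order. We subdivide loops and parallel edges, and we add the same infinitesimal to every edge so that *all lengths are positive*. Shortest paths need not be unique.

**Contractible and separating cycles.** A simple cycle is *separating* if its complement in $\mathcal M$ is disconnected. The complement then has two components, one on the left of the cycle and one on the right. This happens exactly when the cycle is zero in the homology group $H_1(\mathcal M;\mathbb Z_2)\cong\mathbb Z_2^{2g}$. A closed walk is *contractible* if it can be deformed to a point, in which case it is also zero in homology.

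A closed walk that repeats a vertex splits into two shorter closed walks. If both are contractible, or both are zero in homology, then so is the whole walk. Hence a shortest non-contractible closed walk is a simple cycle, and a shortest closed walk that is non-zero in homology is a shortest non-separating cycle.

**Tree, cotree and signatures.** Let $T$ be a rooted spanning tree of $G$, and let $T^*$ be a spanning tree of the dual graph that crosses no edge of $T$. By Euler's formula, a set $X$ of $2g$ edges is left over [4]. The complement of $T\cup X$ consists of the faces glued along $T^*$, so it is an open disk. It remains a disk when we prune the branches of $T$ that lead to no edge of $X$. Therefore:

> $(*)$ Every non-contractible closed walk meets one of the at most $4g$ paths in $T$ from the root to the endpoints of the edges in $X$.

The same decomposition gives each edge $e$ a *signature* $h(e)\in\mathbb Z_2^{2g}$ in linear time [8]. Edges of $T$ get $0$, and edges of $X$ get the $2g$ unit vectors. The remaining values are chosen from the leaves of $T^*$ upwards so that the sum around each face is $0$. The root face satisfies this automatically, since every edge occurs twice on face boundaries.

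The signature of a walk is the sum of the signatures of its edges. This defines a linear map $H_1(\mathcal M;\mathbb Z_2)\to\mathbb Z_2^{2g}$. The cycles of $T\cup X$ show that it is onto, so it is bijective. In particular, *a simple cycle separates if and only if its signature is $0$*.

**Double covers.** Let $\varphi\colon\mathbb Z_2^{2g}\to\mathbb Z_2$ be a non-zero linear form. The *double cover* $\mathcal M_\varphi$ has vertices $(v,0)$ and $(v,1)$ for each vertex $v$. Each edge $e=uv$ lifts to two edges of the same length, joining $(u,c)$ to $(v,c+\varphi(h(e)))$ for $c\in\mathbb Z_2$, and each face lifts to two faces. The result is a connected orientable surface of size $2n$ and genus $2g-1$. A closed walk $\gamma$ lifts to a walk between the two different copies of its starting point exactly when $\varphi(h(\gamma))=1$.

## 3 Previous Algorithms

We first state the one algorithmic result that we use without proof. The rest of this section serves for comparison and credit.

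**Single-source shortest paths.** For every fixed $g$, the distances from one vertex in a graph of genus at most $g$ with non-negative edge lengths can be computed deterministically in linear time, using only additions and comparisons of lengths. This is due to Henzinger, Klein, Rao and Subramanian [13]; see Tazari and Müller-Hannemann [20] for all proper minor-closed classes. It saves us one logarithmic factor. With Dijkstra's algorithm in its place, everything below runs in $O(n\log^2n)$ time.

**Cylinders from the universal cover.** Kutz [17] starts from a shortest system of loops [9]. He bounds how often an optimal cycle crosses the loops, shows that it never immediately recrosses the same loop, and glues a cylinder for each of $g^{O(g)}$ crossing sequences. Each cylinder is solved by Frederickson's refinement [11] of Reif's minimum-cut algorithm [19]. Faster minimum cuts [14] and a better enumeration [10] bring this route to $2^{O(g)}n\log\log n$ time. None of these steps occurs in our proof.

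**Multiple-source shortest paths.** Klein [15, 16] showed how to represent the shortest-paths trees of all vertices on one face of a planar graph. Cabello, Chambers and Erickson [1] extended this to surfaces with a kinetic data structure, and they applied it to Problem (P). Their method needs generic lengths, which take extra work to enforce [1, 6].

Lemma 4 below is the part of their result that we need, and we prove it from scratch. The recursion and its left/right test come from the planar algorithm of Das et al. [3]. What we add is the separation condition in Definition 1 and the count in Lemma 3. That count is a counterpart of the bound in [1] that an edge enters the moving tree $O(g)$ times.

**Covers.** Lemma 5 is essentially Erickson's reduction [5] of non-separating cycles to distances in double covers. Fox [10] treats separating non-contractible cycles by lifting them to pieces of infinite cyclic covers, where they become non-zero in homology. We use a double cover for this purpose. The underlying topological fact, Lemma 6, is folklore, in the spirit of Hempel's use of finite covers [12].

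## 4 The Algorithm for Shortest Non-Trivial Cycles

We first solve a distance problem. We are given a face bounded by a simple cycle with vertices $s_1,\dots,s_k$, where $k\ge2$, together with arbitrary vertices $t_1,\dots,t_k$. We want the $k$ distances $d(s_i,t_i)$.

Place a new vertex $o$ in the face and join it to each $s_i$ by an edge $e_i$, called a *spoke*. We may assume that $e_1,\dots,e_k$ occur counterclockwise around $o$. Next, replace every vertex other than $o$ by a path with one vertex for each incident edge, in their cyclic order. The edges of these paths get a still smaller infinitesimal length, which we drop from the final answers. Now *every vertex other than $o$ has degree at most three*, and the size is still $O(n)$.

In the new graph, $s_i$ denotes the end of $e_i$, and $t_i$ denotes any vertex of the path that replaced it. Signatures are computed in the graph with the spokes. The letter $G$ and all distances refer to the graph without $o$.

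**Breaking ties.** Number the edges arbitrarily. For a source $s$, let the *parent edge* of a vertex $v\ne s$ be the lowest-numbered edge that is the last edge of some shortest path from $s$ to $v$. As lengths are positive, the parent edges form a shortest-paths tree. Write $\pi(s,v)$ for its path from $s$ to $v$.

**Lemma 1.** *If $y$ lies on $\pi(s,v)$, then the part of $\pi(s,v)$ from $y$ onwards is $\pi(y,v)$.*

*Proof.* Let $y\neq v$, and let $uv$ be the last edge of $\pi(s,v)$. This edge ends a shortest path from $y$ to $v$. Every shortest path from $y$ to $v$ extends to a shortest path from $s$ to $v$, so none of them ends with a lower-numbered edge. Thus $uv$ is also the last edge of $\pi(y,v)$. Now apply induction to $\pi(s,u)$. □

**Settled vertices.** Let $T_i$ be the shortest-paths tree of $s_i$, extended by $e_i$ as the parent edge of $s_i$. Let $P_i(v)$ be its path from $o$ to $v$.

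For $a<b$, the paths $P_a(v)$ and $P_b(v)$ leave $o$ along different spokes. They first meet again at some vertex $r=r(v)$, and by Lemma 1 they coincide from there on. Going out to $r$ along $P_a(v)$ and back along $P_b(v)$ gives a simple cycle $Z_{ab}(v)$. The *sector* of $[a,b]$ is the angle at $o$ from $e_a$ counterclockwise to $e_b$. It lies on the left of this cycle.

**Definition 1.** A vertex $v$ of $G$ is *settled* for the interval $[a,b]$ if $v$ is not on $Z_{ab}(v)$ and this cycle separates $v$ from the sector of $[a,b]$.

The common part of the two paths meets the cycle only at $r$. So $v$ is settled exactly when it passes the following test:

> $(**)$ $r\ne v$, the paths $P_a(v)$ and $P_b(v)$ have the same signature, and the third edge at $r$ leaves $Z_{ab}(v)$ to the right.

The last condition is read off from the parent edges of $r$ in $T_a$ and $T_b$ and the cyclic order at $r$.

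**Lemma 2.** *A vertex $v$ that is settled for $[a,b]$ has the same parent edge in all of $T_a,\dots,T_b$.*

*Proof.* Since $r\ne v$, the paths $P_a(v)$ and $P_b(v)$ have the same last edge. For $a<i<b$, the path $P_i(v)$ starts into the sector, so it must meet $Z_{ab}(v)$ at a vertex $y\ne o,v$. This vertex lies on $P_a(v)$ or $P_b(v)$. By Lemma 1, $P_i(v)$ follows that path from $y$ to $v$. □

The next lemma is the heart of the proof.

**Lemma 3.** *Let $v$ be a vertex of $G$. Among any intervals with pairwise disjoint interiors, there are at most $4g+6$ for which $v$ is not settled.*

*Proof.* Let $i_0<\dots<i_m$ be the endpoints of the intervals. It suffices to consider the $m$ intervals $[i_{j-1},i_j]$. Let $R$ be the union of the paths $P_{i_0}(v),\dots,P_{i_m}(v)$. By Lemma 1, two of these paths that meet after $o$ stay together, so $R-o$ is a tree. Adding $o$ and its $m+1$ spokes gives $|V(R)|-|E(R)|=1-m$.

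Consider the faces of $R$, that is, the components of $\mathcal M\setminus R$. They need not be disks, but Euler's formula still holds as the inequality $|V|-|E|+|F|\ge2-2g$. So $R$ has at least $m+1-2g$ faces. Discard the at most three faces incident with $v$.

No vertex of $R$ other than $v$ can have degree one. A boundary walk of a remaining face therefore never turns back along the edge it came from. Such a closed walk cannot stay inside the tree $R-o$, so it passes through one of the $m+1$ angles of $R$ at $o$. If $x$ of the remaining faces contain exactly one angle, the others contain at least two, and so
$$x\;\ge\;2(m-2-2g)-(m+1)\;=\;m-5-4g.$$
All angles but one are sectors of our intervals. Hence for at least $m-6-4g$ intervals $[a,b]$, the sector is the only angle of a remaining face $f$.

Such a face has a single boundary walk, which consists of $e_a$, $e_b$ and the unique path of the tree $R-o$ from $s_a$ to $s_b$. This walk is $Z_{ab}(v)$. So $f$ is a component of $\mathcal M\setminus Z_{ab}(v)$. It contains the sector, and its closure does not contain $v$. Thus $v$ is settled for $[a,b]$. □

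**Halving and contracting.** Lemma 2 allows us to contract settled vertices into their parents, and Lemma 3 says that few vertices survive.

**Lemma 4.** *The distances $d(s_1,t_1),\dots,d(s_k,t_k)$ can be computed in $O(n\log n)$ time.*

*Proof.* A recursive call receives an interval $[a,b]$ with $a<b$ and a set $L$ of *live* vertices of $G$. The invariant is that every vertex outside $L$ has the same parent edge in all of $T_a,\dots,T_b$. In particular $s_a,\dots,s_b$ are live, because $e_i$ belongs only to $T_i$.

For a vertex $u$, let $\hat u$ be its nearest live ancestor in $T_i$, possibly $u$ itself. Let $Q(u)$ be the tree path from $\hat u$ to $u$. By the invariant, neither depends on $i\in[a,b]$, and
$$P_i(u)=P_i(\hat u)\,Q(u)\qquad\text{for } a\le i\le b. \tag{1}$$
The *record* of $u$ consists of $\hat u$, the length $|Q(u)|$ and the signature of $Q(u)$. The call also receives the records of all neighbors of live vertices and of $t_a,\dots,t_b$. These are at most $4|L|$ records. The first call has the interval $[1,k]$, with all vertices live. Each call takes three steps.

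*Step 1: compute distances from $s_a$ and $s_b$.* Build a graph $H$ on the vertex set $L$. For every $v\in L$ and every edge $uv$ of $G$ with $\hat u\neq v$, it has an edge $\hat uv$ of length $|Q(u)|+|uv|$. Of parallel edges we keep a shortest one. Then $H$ is obtained from $G$ by contracting the paths $Q(u)$ and deleting edges, so its genus is at most $g$.

Every edge of $H$ stands for a walk of the same length in $G$. By (1), the path $\pi(s_i,v)$ to a live vertex $v$ is a concatenation of such walks. So for $i\in[a,b]$, the distances from $s_i$ to live vertices are the same in $H$ as in $G$. We compute them for $i=a$ and $i=b$. By (1), the records then give the distances from $s_i$ to $t_i$ and to all neighbors of live vertices. We output $d(s_a,t_a)$ and $d(s_b,t_b)$, and we determine the parent edges of all live vertices in $T_a$ and $T_b$.

*Step 2: find the settled live vertices.* For $i\in\{a,b\}$, link each live vertex $v\ne s_i$ to $\hat u$, where $uv$ is its parent edge in $T_i$. This gives a tree on $L$ rooted at $s_i$. By (1), a top-down pass through it yields the signatures of the paths $P_i(v)$ for all $v\in L$. Another pass yields $r(v)$, which is $v$ if the two parent edges of $v$ differ and $r(\hat u)$ otherwise. Note that $r(v)$ is live. The test $(**)$ now takes constant time per live vertex.

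*Step 3: contract and recurse.* Stop if $b=a+1$. Otherwise let $L'$ be the set of live vertices that are not settled for $[a,b]$. By Lemma 2, it satisfies the invariant. One more top-down pass computes the records of all vertices of $L$ with respect to $L'$. Combining the old record of $u$ with the new record of $\hat u$ gives the new record of $u$. We recurse with $L'$ on $[a,c]$ and on $[c,b]$, where $c=\lfloor(a+b)/2\rfloor$, and pass each call the records it needs.

Every index is an endpoint of some interval, so all $k$ distances are output. A call takes $O(|L|)$ time apart from its recursive calls. The intervals at one depth of the recursion have disjoint interiors. By Lemma 3, a vertex therefore belongs to $L'$ in at most $4g+6$ calls at that depth, and it is live in at most twice as many calls at the next depth. So each of the $O(\log k)$ levels costs $O(n)$ time. □

**Non-separating cycles.** We now return to the input surface $(\mathcal M,G)$.

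**Lemma 5.** *On an orientable combinatorial surface of bounded genus, a shortest non-separating cycle can be computed in $O(n\log n)$ time.*

*Proof.* We seek a shortest closed walk with non-zero signature. Take for $T$ a shortest-paths tree, so that the paths in $(*)$ are shortest paths. The walk we seek meets one of these paths, and some coordinate of its signature is $1$. It therefore suffices to find, for each such path $P$ and each of the $2g$ coordinate forms $\varphi$, a shortest closed walk $\gamma$ that meets $P$ and has $\varphi(h(\gamma))=1$.

Let $P'$ be a lift of $P$ to $\mathcal M_\varphi$. It is a shortest path, since projection preserves lengths. Each vertex $p$ of $P$ has one copy $p'$ on $P'$ and one copy $p''$ not on $P'$. The desired length is $\min_p d(p',p'')$. Once we know the best $p$, one more shortest-path computation gives the walk. So we may assume that $P$ has more than one vertex.

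Slit $\mathcal M_\varphi$ open along $P'$, doubling the edges and inner vertices of $P'$, and fill the slit with a new face. This face is bounded by a simple cycle, and the genus is unchanged. Every walk in the slit surface gives a walk of equal length in $\mathcal M_\varphi$.

Conversely, take a shortest path from $p'$ to $p''$, and replace the part up to its last vertex on $P'$ by a subpath of $P'$. The result is still a shortest path. It runs along $P'$ and then leaves it for good, so it survives on one side of the slit. Hence $d(p',p'')$ is the least distance, in the slit surface, from one of the at most two copies of $p'$ to $p''$. One application of Lemma 4 to the new face yields all these distances. □

**Non-contractible cycles.** It remains to deal with cycles that separate but cannot be contracted.

**Lemma 6.** *Every simple cycle $\gamma$ that is separating and non-contractible lifts to a simple non-separating cycle in some double cover $\mathcal M_\varphi$. One can take for $\varphi$ a coordinate or the sum of two coordinates.*

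*Proof.* Let $A$ and $B$ be the components of $\mathcal M\setminus\gamma$. Neither is a disk, so each contains a handle. Thus there are closed curves $\alpha$ in $A$ and $\beta$ in $B$ with non-zero homology classes, which we identify with vectors in $\mathbb Z_2^{2g}$. If some coordinate is $1$ on both vectors, call it $\varphi$. Otherwise let $\varphi$ be the sum of a coordinate that is $1$ on $\alpha$ and a coordinate that is $1$ on $\beta$. In either case $\varphi(\alpha)=\varphi(\beta)=1$.

Since $h(\gamma)=0$, the preimage of $\gamma$ in $\mathcal M_\varphi$ consists of two disjoint simple cycles $\gamma'$ and $\gamma''$. The preimage of $A$ is connected, because $A$ is connected and a lift of $\alpha$ joins the two copies of a point. The same holds for $B$. Both preimages border on $\gamma''$, so $\mathcal M_\varphi\setminus\gamma'$ is connected. □

**Theorem 1 (Kutz [17]).** *There is a deterministic $O(n\log n)$-time algorithm that, given an orientable combinatorial surface of bounded genus and size $n$ with non-negative edge lengths, finds a shortest non-separating cycle and a shortest non-contractible cycle.*

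*Proof.* The non-separating case is Lemma 5. For the non-contractible case, apply Lemma 5 to $\mathcal M$ and to each of the $g(2g+1)$ double covers named in Lemma 6. Project the resulting cycles to $\mathcal M$ and return a shortest one. Each cover has size $2n$ and genus $2g-1$, so this takes $O(n\log n)$ time.

Every candidate is non-contractible, since a contraction of it would lift to a contraction of a non-separating cycle. Conversely, let $\gamma$ be a shortest non-contractible cycle, and recall that it is simple. Either $\gamma$ is non-separating in $\mathcal M$, or by Lemma 6 it lifts to a non-separating cycle of equal length in one of the covers. So some candidate is no longer than $\gamma$. □

**Surfaces with boundary.** Kutz [17] extends the theorem to surfaces with boundary by attaching a handle with very long edges to each boundary component. That reduction uses only the statement of Theorem 1. It applies here unchanged, provided the number of boundary components is bounded.

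## 5 Conclusion

We have derived Kutz's theorem from single-source shortest paths, one count of faces, and double covers. The gain is in simplicity, and faster algorithms are known [1, 14, 10]. Our algorithm does avoid the enumeration of exponentially many cases in [17], since the number of applications of Lemma 4 is polynomial in $g$. That lemma also offers a short replacement for the kinetic data structure of [1] whenever the genus is bounded and each source has one target known in advance. It would be interesting to know whether an equally short argument reaches $O(n\log n)$ time with Dijkstra's algorithm alone.

## References

[1] S. Cabello, E. W. Chambers, and J. Erickson. Multiple-source shortest paths in embedded graphs. *SIAM J. Comput.* 42(4):1542–1571, 2013.

[2] S. Cabello and B. Mohar. Finding shortest non-separating and non-contractible cycles for topologically embedded graphs. *Proc. ESA*, 2005.

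[3] D. Das, E. Kipouridis, M. Probst Gutenberg, and C. Wulff-Nilsen. A simple algorithm for multiple-source shortest paths in planar digraphs. *Proc. SOSA*, 2022. arXiv:2111.07360.

[4] D. Eppstein. Dynamic generators of topologically embedded graphs. *Proc. SODA*, 2003.

[5] J. Erickson. Shortest non-trivial cycles in directed surface graphs. *Proc. SoCG*, 2011.

[6] J. Erickson, K. Fox, and L. Lkhamsuren. Holiest minimum-cost paths and flows in surface graphs. *Proc. STOC*, 2018. arXiv:1804.01045.

[7] J. Erickson and S. Har-Peled. Optimally cutting a surface into a disk. *Discrete Comput. Geom.* 31:37–59, 2004.

[8] J. Erickson and A. Nayyeri. Minimum cuts and shortest non-separating cycles via homology covers. *Proc. SODA*, 2011.

[9] J. Erickson and K. Whittlesey. Greedy optimal homotopy and homology generators. *Proc. SODA*, 2005.

[10] K. Fox. Shortest non-trivial cycles in directed and undirected surface graphs. *Proc. SODA*, 2013. arXiv:1111.6990.

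[11] G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. *SIAM J. Comput.* 16:1004–1022, 1987.

[12] J. Hempel. Residual finiteness of surface groups. *Proc. Amer. Math. Soc.* 32:323, 1972.

[13] M. R. Henzinger, P. N. Klein, S. Rao, and S. Subramanian. Faster shortest-path algorithms for planar graphs. *J. Comput. Syst. Sci.* 55(1):3–23, 1997.

[14] G. F. Italiano, Y. Nussbaum, P. Sankowski, and C. Wulff-Nilsen. Improved algorithms for min cut and max flow in undirected planar graphs. *Proc. STOC*, 2011.

[15] P. N. Klein. Multiple-source shortest paths in planar graphs. *Proc. SODA*, 2005.

[16] P. N. Klein. Simple analysis of an algorithm for multiple-source shortest paths in planar graphs. arXiv:2610.02371, 2026.

[17] M. Kutz. Computing shortest non-trivial cycles on orientable surfaces of bounded genus in almost linear time. *Proc. SoCG*, 2006. arXiv:cs/0512064.

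[18] B. Mohar and C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.

[19] J. H. Reif. Minimum $s$-$t$ cut of a planar undirected network in $O(n\log^2 n)$ time. *SIAM J. Comput.* 12:71–81, 1983.

[20] S. Tazari and M. Müller-Hannemann. Shortest paths in linear time on minor-closed graph classes, with an application to Steiner tree approximation. *Discrete Appl. Math.* 157:673–684, 2009.
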